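\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{algo}{Algorithm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\St}{\mathcal{S}^\star}
\newcommand{\Sh}{\widehat{\mathcal{S}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
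\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\card}{card}

\title{Why does OMP achieve exact recovery with\\ completely monotone kernels?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of a theorem of Elvira, Gribonval, Soussen and Herzet on Orthogonal Matching Pursuit (OMP). The theorem concerns dictionaries indexed by the real line whose kernel is completely monotone. It states that OMP recovers any combination of $k$ atoms in $k$ steps, whatever the signs of the coefficients and the spacing of the parameters.

We project an atom outside the support onto the convex hull of the origin and the atoms of the support. Two brief computations show that this point is also its orthogonal projection onto their span, and that its weights add up to less than one. Linear independence and exact recovery follow at once. The argument needs no induction on the support, no inversion of Gram matrices and no rule of signs. The same projection proves the general theorem of these authors on admissible supports. We also deduce their theorem on grid recovery in higher dimensions.
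\end{abstract}

\section{Introduction}

In a sparse representation problem, one observes a vector of a real Hilbert space $\cH$ of the form
\begin{equation}\label{eq:signal}
\by=\sum_{s\in\St}c_s\,\ba(s),\qquad c_s\neq0,
\end{equation}
and looks for the finite \emph{support} $\St$ and the coefficients $c_s$. The unit vectors $\ba(\theta)$, called \emph{atoms}, make up the \emph{dictionary}. Here they depend continuously on a parameter $\theta\in\R^D$, and their geometry is described by the \emph{kernel}
\[
\kappa(\theta,\theta')\triangleq\ip{\ba(\theta)}{\ba(\theta')}.
\]
We study the following greedy procedure \cite{Pati}.

\begin{algo}[Orthogonal Matching Pursuit]
Start from $\br=\by$ and $\Sh=\emptyset$. While $\br\neq0$:
\begin{enumerate}[nosep]
\item add to $\Sh$ any maximizer of $\theta\mapsto|\ip{\ba(\theta)}{\br}|$ over $\R^D$;
\item fit $\by$ by least squares with the atoms indexed by $\Sh$, and let $\br$ be the residual.
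\end{enumerate}
Return $\Sh$ and the fitted coefficients.
\end{algo}

To finish in $k=\card(\St)$ steps, OMP must always prefer a point of $\St$ to all other parameters, including arbitrarily close ones. For one kernel it is easy to see why it does.

\begin{example}[The Laplace kernel]\label{ex:laplace}
Let $D=1$ and $\kappa(\theta,\theta')=e^{-u|\theta-\theta'|}$ with $u>0$. If $\br$ is a combination of the atoms of $\St$, then $g=\ip{\ba(\cdot)}{\br}$ satisfies $g''=u^2g$ outside $\St$. So $|g|$ has no positive maximum outside $\St$.
\end{example}

Elvira, Gribonval, Soussen and Herzet \cite[Th.~3]{EGSH} proved that $k$-step recovery holds for every support on the line whenever
\[
\kappa(\theta,\theta')=\varphi(|\theta-\theta'|^p),\qquad 0<p\le1,
\]
with $\varphi$ completely monotone and vanishing at infinity. Our purpose is to give a simpler proof of this result, stated below as Theorem~\ref{th:line}.

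Such a kernel is a mixture of Laplace kernels. Example~\ref{ex:laplace} does not extend directly, because the components of $g$ at different rates $u$ can have different signs. We therefore apply the second-derivative test to a better function. Given a parameter $x$ outside the support, let $\bv$ be the point nearest to $\ba(x)$ in the convex hull of $0$ and the atoms of the support, and consider $f=\ip{\bv-\ba(x)}{\ba(\cdot)}$. By construction, $f$ has a single negative coefficient, equal to $-1$, and its other coefficients add up to at most $1$. Its components then change sign at most once as $u$ grows, and this is enough for the test to work.

Section~\ref{sec:related} reviews earlier work. Section~\ref{sec:main} contains three short lemmas and the recovery theorems, and Section~\ref{sec:conclusion} concludes. The theorems are proved in Appendices~\ref{app:admissible} and~\ref{app:cmf}. \emph{The entire proof of Theorem~\ref{th:line} consists of Lemmas~\ref{lem:erc}--\ref{lem:mixture} and Appendix~\ref{app:line}.} The only result it quotes is Bernstein's representation of completely monotone functions, which \cite{EGSH} also uses.

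\section*{Notations}

The letters $\cS,\cT,\cG$ stand for finite sets of parameters. The atoms of $\cS$ are the vectors $\ba(s)$ with $s\in\cS$, and $\cR_\cS$ is their linear span. Empty sums are zero and $\cR_\emptyset=\{0\}$. The $d$-th coordinate of $\theta\in\R^D$ is $\theta[d]$, and $\|\theta\|_p^p=\sum_d|\theta[d]|^p$.

\section{Related works and state of the art}\label{sec:related}

\subsection{Discrete setting}

\paragraph{Exact Recovery Condition.}
For finite dictionaries, $k$-step recovery was characterized by Tropp \cite{Tropp}. We use his condition in the following form, which also makes sense for a continuum of atoms. A set $\cT$ \emph{satisfies the ERC} if its atoms are linearly independent and
\begin{equation}\label{eq:erc}
|\ip{\ba(x)}{\br}|<\max_{s\in\cT}|\ip{\ba(s)}{\br}|
\qquad\text{for all }\br\in\cR_\cT\setminus\{0\},\ x\notin\cT.
\end{equation}
Tropp expresses \eqref{eq:erc} through the coefficients of the orthogonal projection of $\ba(x)$ onto $\cR_\cT$, which must have $\ell_1$ norm less than one. His argument is included in Lemma~\ref{lem:erc}.

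\subsection{Continuous setting}

\paragraph{Convex relaxation.}
The standard guarantees for total variation minimization assume either separated parameters \cite{CF} or positive coefficients \cite{dCG}. Theorem~\ref{th:line} assumes neither.

\paragraph{The existing proof for OMP.}
The only proof of Theorem~\ref{th:line} that we know is that of \cite{EGSH}; see also the conference paper \cite{EGSHconf}. It has two stages. The first shows that ``admissible'' supports satisfy the ERC. It begins with a separate proof of linear independence, then carries three assertions through an induction on the support by block inversion of the Gram matrix. The second stage verifies admissibility on the line. It distinguishes three orderings of the distances to a maximizer and invokes Laguerre's rule of signs for exponential sums.

We borrow one idea from the second stage: a positive maximum can be excluded by comparing $\int u^2P\dd\nu$ with $\int P\dd\nu$ when $P$ changes sign once. Here the single sign change comes from convexity, with no cases. The first stage is not needed for Theorem~\ref{th:line}. Its place is taken by one projection and one evaluation of $f$ far from the support.

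\paragraph{Potential theory.}
Obtaining nonnegative weights by projecting onto a convex set is the classical construction of balayage; see Cartan \cite{Cartan}, and Ninomiya \cite{Ninomiya} for its relation to maximum principles. The two admissibility conditions of \cite{EGSH} are finite variants of Frostman's maximum principle and of the domination principle (see, e.g., \cite{Zorii}). Appendix~\ref{app:admissible} adapts two standard devices of that theory, namely testing against an equilibrium measure and the symmetry of the Green function. Finally, Laplace kernels are multiples of the resolvent kernels of $\mathrm{d}^2/\mathrm{d}\theta^2$, and integrals of resolvents have a well-developed potential theory \cite{Hirsch,Ito}. We thus claim no novelty for maximum principles for these kernels. No theorem from this literature is used below.

\section{Main results}\label{sec:main}

\subsection{Main ingredients}

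\paragraph{Notions of recovery.}
Following \cite{EGSH}, OMP achieves \emph{$\cT$-delayed recovery} of $\cS$ if, for every input with support $\cS$ and every way of breaking ties, each step is well defined and the algorithm stops with $\cS\subseteq\Sh\subseteq\cT$ and the true coefficients (zero on $\Sh\setminus\cS$). The case $\cT=\cS$ is \emph{exact $\card(\cS)$-step recovery}.

We will obtain recovery from the following property of a pair $(\cS,x)$ with $x\notin\cS$:
\begin{equation}\label{eq:P}\tag{P}
\begin{gathered}
\text{the orthogonal projection of $\ba(x)$ onto $\cR_\cS$ can be written}\\
\textstyle\sum_{s\in\cS}w_s\,\ba(s)\quad\text{with}\quad w_s\ge0\quad\text{and}\quad\sum_{s\in\cS}w_s<1.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:erc}
Let $\cT$ be a finite set of parameters.
\begin{enumerate}[label=\alph*),nosep]
\item If \eqref{eq:P} holds for all $\cS\subseteq\cT$ and $x\notin\cS$, then $\cT$ satisfies the ERC.
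\item If $\cT$ satisfies the ERC, then OMP achieves $\cT$-delayed recovery of each $\cS\subseteq\cT$. In particular, it achieves exact $\card(\cT)$-step recovery of $\cT$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) The projection in \eqref{eq:P} has norm at most $\sum w_s<1$, so it differs from $\ba(x)$. Hence no atom of $\cT$ lies in the span of the others. For $\br\in\cR_\cT\setminus\{0\}$, the maximum $M$ in \eqref{eq:erc} is positive, and \eqref{eq:P} for $(\cT,x)$ gives
$|\ip{\ba(x)}{\br}|=|\sum w_s\ip{\ba(s)}{\br}|<M$.

b) While $\Sh\subseteq\cT$, the residual lies in $\cR_\cT$. If it is nonzero, \eqref{eq:erc} shows that maximizers exist and all lie in $\cT$. None lies in $\Sh$, whose atoms are orthogonal to the residual. So OMP stops with $\Sh\subseteq\cT$ and $\by\in\cR_{\Sh}$. By linear independence, $\cS\subseteq\Sh$ and the coefficients are the true ones.
\end{proof}

\paragraph{The nearest point.}
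Fix $\cS$ and $x\notin\cS$, and let $C$ be the convex hull of $0$ and the atoms of $\cS$. This set is compact, so it has a point $\bv$ nearest to $\ba(x)$. Choose any representation
\[
\bv=\sum_{s\in\cS}w_s\,\ba(s),\qquad w_s\ge0,\qquad\sigma\triangleq\sum_{s\in\cS}w_s\le1,
\]
and put $\cS_+\triangleq\{s\in\cS:w_s>0\}$ and
\begin{equation}\label{eq:f}
f(\theta)\triangleq\ip{\bv-\ba(x)}{\ba(\theta)}=\sum_{s\in\cS_+}w_s\,\kappa(\theta,s)-\kappa(\theta,x).
\end{equation}

\begin{lemma}\label{lem:nearest}
There is $m\le0$ such that $f\ge m$ on $\cS$ and $f=m$ on $\cS_+$, with $m=0$ if $\sigma<1$. Consequently, \eqref{eq:P} holds as soon as $\sigma<1$ and $f\le0$ on $\cS$.
\end{lemma}

\begin{proof}
The nearest point satisfies $\ip{\bv-\ba(x)}{\bz-\bv}\ge0$ for all $\bz\in C$. So the linear form $L=\ip{\bv-\ba(x)}{\cdot}$ is at least $m\triangleq L(\bv)$ on $C$. This applies to the values $L(\ba(s))=f(s)$ and $L(0)=0$. Their average with weights $w_s$ and $1-\sigma$ is $m$, so each value with positive weight equals $m$. Under the last hypotheses we get $f=0$ on $\cS$, that is, $\bv-\ba(x)\perp\cR_\cS$.
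\end{proof}

\subsection{Exact recovery of an admissible support}

The sufficient conditions of \cite{EGSH} for a general kernel are as follows. Later sections do not depend on this one.

\begin{definition}[Admissibility]\label{def:admissible}
The kernel of a dictionary is \emph{admissible} if each $\kappa(\cdot,\theta)$ is continuous and tends to zero at infinity, and $0\le\kappa(\theta,\theta')<1$ for $\theta\neq\theta'$. A support $\St$ is \emph{admissible} if, for every nonempty $\cT\subseteq\St$ and every $\psi=\sum_{t\in\cT}c_t\,\kappa(\cdot,t)$ with $c_t>0$ and $\sum c_t<1$:
\begin{enumerate}[label=\roman*),nosep]
\item all global maximizers of $\psi$ lie in $\cT$;
\item if $s\in\St\setminus\cT$ and $\psi\le\kappa(\cdot,s)$ on $\cT$, then $\psi\le\kappa(\cdot,s)$ on $\R^D$.
\end{enumerate}
\end{definition}

\begin{theorem}[{\cite[Th.~2]{EGSH}}]\label{th:admissible}
If the kernel and the support $\St$ are admissible, then every $\cS\subseteq\St$ is recovered exactly by OMP in $\card(\cS)$ steps.
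\end{theorem}

Appendix~\ref{app:admissible} shows that i) and ii) supply, in turn, the two hypotheses of Lemma~\ref{lem:nearest}.

\subsection{CMF dictionaries}

A function $\varphi:[0,\infty)\to\R$ is a \emph{completely monotone function} (CMF) if it is continuous on $[0,\infty)$, smooth on $(0,\infty)$, and satisfies $(-1)^n\varphi^{(n)}\ge0$ there for all $n\ge0$. Bernstein's theorem \cite[Sec.~XIII.4]{Feller} states that the CMFs are exactly the functions $t\mapsto\int e^{-ut}\dd\nu(u)$, where $\nu$ is a finite nonnegative Borel measure on $[0,\infty)$.

\begin{definition}[CMF dictionary]\label{def:cmf}
A \emph{CMF dictionary} in dimension $D$ has kernel $\varphi(\|\theta-\theta'\|_p^p)$, where $0<p\le1$ and $\varphi$ is a CMF with $\varphi(0)=1$ and $\varphi(t)\to0$ as $t\to\infty$. It is a \emph{generalized Laplace dictionary} if $\varphi(t)=e^{-\lambda t}$ with $\lambda>0$.
\end{definition}

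On the line, the exponent $p$ can be absorbed into $\varphi$. This is a case of a classical composition rule \cite[Sec.~XIII.4]{Feller}.

\begin{lemma}\label{lem:mixture}
For $\varphi$ and $p$ as in Definition~\ref{def:cmf}, there is a probability measure $\nu$ on $(0,\infty)$ such that $\varphi(t^p)=\int e^{-ut}\dd\nu(u)$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Put $\varphi_j=(-1)^j\varphi^{(j)}\ge0$. Since
\[
-\frac{\mathrm d}{\mathrm dt}\bigl[t^{-\alpha}\varphi_j(t^p)\bigr]
=\alpha\,t^{-(\alpha+1)}\varphi_j(t^p)+p\,t^{-(\alpha+1-p)}\varphi_{j+1}(t^p),
\]
the operator $-\mathrm d/\mathrm dt$ preserves nonnegative combinations of the functions $t^{-\alpha}\varphi_j(t^p)$ with $\alpha\ge0$. So $\varphi(t^p)$ is a CMF and Bernstein's theorem applies. Taking $t=0$ shows that $\nu$ has mass one, and letting $t\to\infty$ gives $\nu(\{0\})=0$.
\end{proof}

\subsection{Recovery in CMF dictionaries}

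We can now state the main theorem.

\begin{theorem}[{\cite[Th.~3]{EGSH}}]\label{th:line}
In a CMF dictionary in dimension $1$, every finite $\St\subset\R$ satisfies the ERC and is recovered exactly by OMP in $\card(\St)$ steps.
\end{theorem}

The proof is in Appendix~\ref{app:line}. The statement does not hold in arbitrary dimension \cite[Ex.~4]{EGSH}, and its substitute involves a grid.

\begin{definition}[Axis admissibility]
A finite grid $\cG=\prod_{d=1}^D\cS_d$ is \emph{axis admissible} if the following holds for each $\br\in\cR_\cG$ and each $d$. On any line parallel to the $d$-th axis, either $|\ip{\ba(\cdot)}{\br}|$ vanishes identically, or it attains its maximum and does so only at points with $\theta[d]\in\cS_d$.
\end{definition}

\begin{theorem}[{\cite[Lem.~3, Lem.~4 and Th.~4]{EGSH}}]\label{th:grid}
Consider a CMF dictionary in dimension $D$, a nonempty support $\St$ and the smallest grid $\cG$ containing it. Then the atoms of $\cG$ are linearly independent. With $\mathbf G=[\kappa(s,t)]_{s,t\in\St}$ and $\mathbf g_x=[\kappa(x,s)]_{s\in\St}$, consider the condition
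\begin{equation}\label{eq:rerc}
\|\mathbf G^{-1}\mathbf g_x\|_1<1\qquad\text{for all }x\in\cG\setminus\St.
\end{equation}
\begin{enumerate}[label=\alph*),nosep]
\item If $\cG$ is axis admissible, OMP achieves $\cG$-delayed recovery of each $\cS\subseteq\St$. If \eqref{eq:rerc} also holds, the recovery is $\St$-delayed.
\item If \eqref{eq:rerc} fails, then for some nonzero $\by\in\cR_{\St}$ the first selection step has a maximizer outside $\St$.
\item In a generalized Laplace dictionary, every grid is axis admissible.
\end{enumerate}
\end{theorem}

Appendix~\ref{app:grid} derives this from Theorem~\ref{th:line}. The simplification there concerns linear independence, which \cite{EGSH} obtains through P\'olya's criterion for characteristic functions. The arguments for a)--c) are those of \cite{EGSH,Tropp}, included for completeness.

\section{Conclusion - discussion}\label{sec:conclusion}

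If the weights in \eqref{eq:P} are defined as $\mathbf G^{-1}\mathbf g_x$, orthogonality is automatic, but their signs and their sum are hard to control. If they are defined by the nearest point of a convex hull, the constraints $w_s\ge0$ and $\sigma\le1$ are automatic. These constraints are exactly what the second-derivative test needs, and the test then yields orthogonality.

\paragraph{Beyond the line.}
The proof of Theorem~\ref{th:line} uses that $f$ is smooth except at finitely many points, where its sign is known. For $D>1$ the singularities lie along hyperplanes, and this information is missing. It is conjectured in \cite{EGSH} that axis admissibility can be dropped from Theorem~\ref{th:grid}. We do not address that question.

\appendix

\section{Proof of Theorem~\ref{th:admissible}}\label{app:admissible}

Let $\cS\subseteq\St$ and $x\notin\cS$. By Lemmas~\ref{lem:erc} and~\ref{lem:nearest}, it suffices to prove that $\sigma<1$ and that $f\le0$ on $\cS$.

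\paragraph{Step 1: $\sigma<1$.}
We may assume $\cS_+\neq\emptyset$. Let $\be=\sum_{s\in\cS_+}c_s\,\ba(s)$ be a convex combination of least norm, and put $\psi=\ip{\be}{\ba(\cdot)}$. As in the proof of Lemma~\ref{lem:nearest}, we have $\psi\ge\|\be\|^2$ on $\cS_+$, with equality wherever $c_s>0$. The function $\psi$ is continuous, nonnegative and vanishes at infinity, so it attains its maximum. By i) applied to $\psi/2$, it does so only at points $s$ with $c_s>0$. Hence $\psi(x)<\|\be\|^2$. Moreover $\ip{\be}{\bv}-\psi(x)=\sum c_sf(s)=m\le0$. Therefore
\[
\sigma\|\be\|^2\le\sum_{s\in\cS_+}w_s\psi(s)=\ip{\be}{\bv}\le\psi(x)<\|\be\|^2,
\]
and $\sigma<1$.

\paragraph{Step 2: $f\le0$ on $\cS$.}
By Step 1 and Lemma~\ref{lem:nearest}, $f=0$ on $\cS_+$. Take $s\in\cS\setminus\cS_+$, and let $\tilde\bv$ and $\tilde f$ be the nearest point and the function \eqref{eq:f} of the pair $(\cS_+,s)$. Step 1 applies to this pair too. So the weights of $\tilde\bv$ add up to less than one, and $\tilde f\ge0$ on $\cS_+$, with equality at the points of positive weight. By ii), $\tilde f\le0$ everywhere. (If all weights vanish, this follows from $\kappa\ge0$.) In particular $\tilde f=0$ on $\cS_+$.

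Thus $\bv-\ba(x)$ and $\tilde\bv-\ba(s)$ are both orthogonal to $\cR_{\cS_+}$, which contains $\bv$ and $\tilde\bv$. It follows that
\[
f(s)=-\ip{\bv-\ba(x)}{\tilde\bv-\ba(s)}=\tilde f(x)\le0,
\]
as required.\qed

\section{Proofs related to CMF dictionaries}\label{app:cmf}

\subsection{Proof of Theorem~\ref{th:line}}\label{app:line}

Let $\cS\subset\R$ be finite and $x\notin\cS$. By Lemmas~\ref{lem:erc} and~\ref{lem:nearest}, it suffices to prove that $f\le0$ and $\sigma<1$. Lemma~\ref{lem:mixture} and \eqref{eq:f} give
\[
f(\theta)=\int P_\theta(u)\dd\nu(u),\qquad
P_\theta(u)\triangleq\sum_{s\in\cS_+}w_s\,e^{-u|\theta-s|}-e^{-u|\theta-x|}.
\]

\paragraph{Step 1: $f\le0$ on $\R$.}
Suppose not. Since $f$ is continuous and vanishes at infinity, it has a positive maximum at some point $z$. We have $f=m\le0$ on $\cS_+$ and $f(x)\le\sigma-1\le0$, so $z\notin\cS_+\cup\{x\}$. Near $z$ we may differentiate twice under the integral, because $ue^{-ut}$ and $u^2e^{-ut}$ are bounded when $t$ stays away from $0$. This gives
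\[
f''(z)=\int u^2P_z(u)\dd\nu(u).
\]
Now $P_z(u)$ has the sign of
\[
\sum_{s\in\cS_+}w_s\,e^{u(|z-x|-|z-s|)}-1,
\]
a convex function of $u$ whose value at $0$ is $\sigma-1\le0$. So $\{u\ge0:P_z(u)\le0\}$ is a closed interval containing $0$. Because $f(z)>0$, this interval is $[0,b]$ with $b<\infty$ and $\nu((b,\infty))>0$. The product $(u^2-b^2)P_z(u)$ is nonnegative on $[0,b]$ and positive on $(b,\infty)$. Integrating it, we find
\[
f''(z)>b^2f(z)\ge0,
\]
which is impossible at a maximum.

\paragraph{Step 2: $\sigma<1$.}
Take $R>0$ larger than all the distances $|s-x|$, $s\in\cS$. By Step 1,
\[
0\ge f(x+R)+f(x-R)=2\int e^{-uR}\Bigl(\sum_{s\in\cS_+}w_s\cosh\bigl(u(s-x)\bigr)-1\Bigr)\dd\nu(u).
\]
If $\sigma$ were $1$, the integrand would be positive for every $u>0$, since $x\notin\cS$. Hence $\sigma<1$.\qed

\subsection{Proof of Theorem~\ref{th:grid}}\label{app:grid}

\paragraph{Linear independence.}
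First, every one-dimensional kernel of Definition~\ref{def:cmf} comes from a dictionary. With $\nu$ from Lemma~\ref{lem:mixture}, take for $\ba(\theta)$ the function $(u,t)\mapsto\sqrt{2u}\,e^{-u(t-\theta)}\mathbf 1_{t\ge\theta}$ in $L^2(\nu\otimes\mathrm dt)$; compare \cite[Ex.~3]{EGSH}. Write $\cG=\prod_d\cS_d$. By Theorem~\ref{th:line}, each matrix $\mathbf K_d(u)=[e^{-u|s-t|^p}]_{s,t\in\cS_d}$ with $u>0$ is then the Gram matrix of independent vectors, hence positive definite. Let $\mu$ be the measure given by Lemma~\ref{lem:mixture} for $\varphi$ and the exponent $1$. The Gram matrix of $\cG$ is
\[
\int\mathbf K_1(u)\otimes\dots\otimes\mathbf K_D(u)\dd\mu(u),
\]
so it is positive definite as well.

\paragraph{Item a).}
For nonzero $\br\in\cR_\cG$, the function $|\ip{\ba(\cdot)}{\br}|$ is continuous, vanishes at infinity and is not identically zero. So it has a positive maximum. Axis admissibility, applied to the $D$ axis-parallel lines through any maximizer, places that maximizer in $\cG$. Thus $\cG$ satisfies the ERC. For $\br\in\cR_{\St}$ we also have
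\begin{equation}\label{eq:interp}
\ip{\ba(x)}{\br}=\sum_{s\in\St}(\mathbf G^{-1}\mathbf g_x)[s]\,\ip{\ba(s)}{\br}.
\end{equation}
Under \eqref{eq:rerc}, this rules out maximizers in $\cG\setminus\St$ when $\br\ne0$, so $\St$ satisfies the ERC. Both claims now follow from Lemma~\ref{lem:erc}\,b).

\paragraph{Item b).}
Let $x\notin\St$ satisfy $\|\mathbf G^{-1}\mathbf g_x\|_1\ge1$. Since $\mathbf G$ is invertible, there is $\by\in\cR_{\St}$ whose inner products with the atoms of $\St$ are $\pm1$, with the signs of the entries of $\mathbf G^{-1}\mathbf g_x$. By \eqref{eq:interp}, $\ip{\ba(x)}{\by}\ge1$. The maximum of $|\ip{\ba(\cdot)}{\by}|$ is attained. If it equals $1$, then $x$ is a maximizer. Otherwise every maximizer lies outside $\St$.

\paragraph{Item c).}
The generalized Laplace kernel is a product over coordinates. On a line parallel to the $d$-th axis, $\ip{\ba(\theta)}{\br}$ with $\br\in\cR_\cG$ is therefore a combination of the functions $e^{-\lambda|\theta[d]-s|^p}$, $s\in\cS_d$. The claim is \eqref{eq:erc} for $\cS_d$, which holds by Theorem~\ref{th:line}.\qed

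\end{document}
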